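\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand\G{\boldsymbol G}
\newcommand\GG{\mathbb G}
\newcommand\vn{\boldsymbol n}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\BP{\mathrm{BP}}
\newcommand\Ent{\mathrm H}
\newcommand\TV[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand\bck[1]{\left\langle#1\right\rangle}

\begin{document}
\title{The Bethe formula on Bethe lattices at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity method of M\'ezard and Parisi makes two basic hypotheses about a spin system on a random regular graph. The Boltzmann distribution should split into states described by Belief Propagation fixed points, and the weight of each state should be given by the Bethe formula. Coja-Oghlan and Perkins proved the first. We prove the second under their convexity condition, for every degree and temperature, whether or not replica symmetry is broken, and for all sizes $n$ outside a set of density zero. It follows that, for all large $n$, the free energy of the spin glass, the Potts antiferromagnet, the $k$-SAT model and the hard-core model equals the Bethe free energy of a single approximate fixed point, up to $o(n)$. One of the two inequalities needs no convexity and holds for all spin systems on the graph at once. As a consequence, the Bethe variational formula is exact for the Ising ferromagnet with arbitrary couplings and fields.
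\hfill{\em MSC: 05C80, 82B44}
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{The Bethe formula and replica symmetry breaking}
On a finite tree, Bethe's formula~\cite{Bethe} computes the free energy of a spin system from the fixed point of the Belief Propagation recurrence. The random $d$-regular graph, or Bethe lattice, looks like a tree around almost every vertex. Yet in a frustrated model at low temperature the obvious fixed point gives the wrong free energy. This failure is the usual sign of replica symmetry breaking.

M\'ezard and Parisi~\cite{MP} proposed that the formula survives, and that it has to be evaluated at other fixed points, which depend on the entire graph. Their cavity method, as laid out in~\cite[Chapter 19]{MM}, starts from two hypotheses.
\begin{description}
\item[H1] The Boltzmann distribution is a mixture of states, each described by a Belief Propagation fixed point.
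\item[H2] To leading exponential order, the weight of a state is given by the Bethe free energy of its fixed point.
\end{description}
It is {\bf H2} that lets one discard the spins and treat the fixed points as a new statistical mechanics system, with the Bethe free energy as its Hamiltonian.

Coja-Oghlan and Perkins~\cite{CP} proved {\bf H1}. To our knowledge, the Bethe formula has so far been established only in the absence of replica symmetry breaking. The recent proofs of the M\'ezard--Parisi formula~\cite{OAI,PanMP,PanPotts} identify the limiting free energy of diluted models as an infimum over hierarchical trial laws. Hypothesis {\bf H2} is a different assertion, about the messages on the given graph.

In this paper we prove {\bf H2} for the models that satisfy the convexity condition of~\cite{CP}. Nothing is assumed about the Boltzmann distribution, so phases with any number of steps of replica symmetry breaking are covered. We also prove that the Bethe formula is an upper bound for every model. We begin with three examples. In them $\GG$ is a uniformly random $d$-regular graph on $n$ vertices, $d\ge3$, and `w.h.p.' means with probability tending to one as $n\to\infty$.

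\subsection{The diluted spin glass}
Give the edges independent standard Gaussian couplings $J_{uv}$, and let
\[
Z(\GG)=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\beta\sum_{uv}J_{uv}\sigma_u\sigma_v\Big),\qquad \vartheta_{uv}=\tanh(\beta J_{uv}).
\]

\begin{theorem}\label{Tsg}
For all $d\geq3$ and $\beta>0$, w.h.p.\ there are messages $h_{v\to u}\in[-1,1]$, one for each directed edge, such that
\[
\sum_{v\to u}\Big|h_{v\to u}-\tanh\sum_{w\in\partial v\setminus u}\operatorname{artanh}(\vartheta_{vw}h_{w\to v})\Big|=o(n)
\]
and
\[
\log Z(\GG)=\sum_v\log\sum_{\chi=\pm1}\prod_{u\in\partial v}(1+\chi\vartheta_{uv}h_{u\to v})
-\sum_{uv}\log\frac{1+\vartheta_{uv}h_{u\to v}h_{v\to u}}{\cosh(\beta J_{uv})}+o(n).
\]
\end{theorem}

This is the formula that holds on a tree. It has no correction term and no Parisi parameter, even at temperatures where full replica symmetry breaking is predicted.

\subsection{The hard-core model}
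Let $Z_\lambda(\GG)$ be the sum of $\lambda^{|A|}$ over the independent sets $A$ of $\GG$.

\begin{theorem}\label{Thc}
For all $d\geq3$ and $\lambda>0$, w.h.p.\ there are $\nu_{v\to u}\in[0,\lambda/(1+\lambda)]$ such that
\[
\sum_{v\to u}\bigg|\nu_{v\to u}-\frac{\lambda\prod_{w\in\partial v\setminus u}(1-\nu_{w\to v})}{1+\lambda\prod_{w\in\partial v\setminus u}(1-\nu_{w\to v})}\bigg|=o(n)
\]
and
\[
\log Z_\lambda(\GG)=\sum_v\log\Big(1+\lambda\prod_{u\in\partial v}(1-\nu_{u\to v})\Big)-\sum_{uv}\log(1-\nu_{u\to v}\nu_{v\to u})+o(n).
\]
\end{theorem}

\subsection{The ferromagnet in arbitrary fields}
For couplings $J_{uv}\geq0$ and real fields $h_v$ let $Z_{J,h}(\GG)=\sum_\sigma\exp(\sum_{uv}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v)$. Writing $\Ent$ for the entropy, set
\[
\cF^*_{J,h}(\GG)=\max\Big\{\sum_{uv}\big(J_{uv}\E_{\rho_{uv}}[\sigma_u\sigma_v]+\Ent(\rho_{uv})\big)+\sum_v\big(h_v\E_{\rho_v}[\sigma_v]-(d-1)\Ent(\rho_v)\big)\Big\},
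\]
where the $\rho_v$ are laws on $\{\pm1\}$ and each $\rho_{uv}$ is a coupling of $\rho_u$ and $\rho_v$.

\begin{theorem}\label{Tferro}
For every $d\ge3$ there is $C$ such that w.h.p., simultaneously for all $J\geq0$ and all $h$,
\[
0\leq\log Z_{J,h}(\GG)-\cF^*_{J,h}(\GG)\leq Cn\,\frac{\log\log n}{\log n}.
\]
\end{theorem}

The first inequality is Ruozzi's~\cite{Ruozzi}. The theorem covers the random field Ising model at every temperature. The couplings and fields may even be chosen after the graph has been seen.

\subsection{Organization}
Section~\ref{S2} states the general results and discusses related work. After the preliminaries in Section~\ref{S3}, we prove the upper bound on the free energy in Section~\ref{S4} and the lower bound in Section~\ref{S5}. Section~\ref{S6} derives the three theorems above.

\section{Random factor graphs}\label{S2}

\subsection{Definitions}
Fix integers $d\geq3$ and $k\geq2$, a set $\Omega$ of $q\ge2$ spins and a strictly positive probability distribution $p$ on $\Omega$. Let $P$ be a distribution on weight functions $\psi:\Omega^k\to[\psi_{\min},1]$, where $\psi_{\min}>0$, that is invariant under permutations of the $k$ coordinates. Call $n$ {\em admissible} if $m=dn/k$ is an integer.

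The factor graph $\G=\G(n)$ has a set $V$ of $n$ variables with $d$ clones each, and $m$ constraints with $k$ clones each. The two sets of clones are matched uniformly at random, and each constraint $a$ receives an independent weight function $\psi_a$ from $P$. We write $\GG$ for $\G$ conditioned to have no multiple edges and, if $k=2$, no parallel constraints. This event has probability bounded away from zero~\cite{JLR}, so whatever holds w.h.p.\ for $\G$ holds w.h.p.\ for $\GG$. For a factor graph $G$ and $S\subset\Omega^V$ let
\[
Z(G,S)=\sum_{\sigma\in S}\prod_vp(\sigma_v)\prod_a\psi_a(\sigma_{\partial a}),\qquad Z(G)=Z(G,\Omega^V),\qquad\mu_G(S)=\frac{Z(G,S)}{Z(G)}.
\]

The {\em star} $\nabla v$ consists of $v$ and the variables that share a constraint with it. We call $v$ {\em proper} if $|\nabla v|=1+d(k-1)$. The expected number of improper variables is bounded. Where multiple edges occur, formulas are to be read clone by clone.

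A {\em kernel} is a measurable map $(s,x)\mapsto\mu_{s,x}$ from $[0,1]^2$ to the set $\cP(\Omega)$ of distributions on $\Omega$. With $\psi$ drawn from $P$ and $x_1,\ldots,x_k$ uniform on $[0,1]$, all independent, let
\[
A_\ell(\mu^1,\ldots,\mu^k)=\E\bigg[\Big(1-\sum_{\tau\in\Omega^k}\psi(\tau)\int_0^1\prod_{i=1}^k\mu^i_{s,x_i}(\tau_i)\,ds\Big)^\ell\bigg].
\]
The convexity condition of~\cite{CP} asks that for all kernels $\mu,\mu'$ and all integers $\ell\geq1$,
\begin{equation}\tag{\bf POS}
A_\ell(\mu,\ldots,\mu)+(k-1)A_\ell(\mu',\ldots,\mu')\geq kA_\ell(\mu,\mu',\ldots,\mu').
\end{equation}
Under {\bf POS} the limit $\Phi=\lim n^{-1}\E\log Z(\G)$ exists~\cite[Theorem 2.7]{CP}.

\subsection{Bethe states}
For a family $\nu=(\nu_{v\to a})$ of messages in $\cP(\Omega)$ put
\[
\hat\nu_{a\to v}(\chi)=\sum_{\tau\in\Omega^{\partial a}:\,\tau_v=\chi}\psi_a(\tau)\prod_{u\in\partial a\setminus v}\nu_{u\to a}(\tau_u),\qquad
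\BP(\nu)_{v\to a}(\chi)\propto p(\chi)\prod_{a'\in\partial v\setminus a}\hat\nu_{a'\to v}(\chi).
\]
We call $\nu$ an {\em $\eps$-fixed point} if $\sum_{v}\sum_{a\in\partial v}\TV{\nu_{v\to a}-\BP(\nu)_{v\to a}}\leq\eps n$. The {\em Bethe free energy} of $\nu$ is
\begin{gather*}
\cB_G(\nu)=\sum_v\log z_v-(k-1)\sum_a\log z_a,\qquad\text{where}\\
z_v=\sum_{\chi\in\Omega} p(\chi)\prod_{a\in\partial v}\hat\nu_{a\to v}(\chi),\qquad
z_a=\sum_{\tau\in\Omega^{\partial a}}\psi_a(\tau)\prod_{u\in\partial a}\nu_{u\to a}(\tau_u).
\end{gather*}

Let $\rho$ be a distribution on $\Omega^V$. Its {\em standard message} $\nu_{v\to a}$ is the law of $\sigma_v$ under the distribution proportional to $\rho/\psi_a$. Further, let $\eta(\rho)$ be the average, over all $n^2$ pairs $(u,v)$, of the total variation distance between the law of $(\sigma_{\nabla u},\sigma_{\nabla v})$ and $\rho_{\nabla u}\otimes\rho_{\nabla v}$. For a non-empty event $S$ we write $\nu^S$ for the standard messages of $\mu_G(\,\cdot\mid S)$. The next definition is that of~\cite{CP}, written with one type of message and with pairs of stars.

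\begin{definition}
A non-empty event $S$ is an {\em $\eps$-Bethe state} if $\rho=\mu_G(\,\cdot\mid S)$ and $\nu=\nu^S$ satisfy the following.
\begin{description}
\item[BS1] $\nu$ is an $\eps$-fixed point.
\item[BS2] The total variation distances between $\rho_{\nabla v}$ and
$z_v^{-1}p(\sigma_v)\prod_{a\in\partial v}\psi_a(\sigma_{\partial a})\prod_{u\in\partial a\setminus v}\nu_{u\to a}(\sigma_u)$, summed over the proper variables $v$, come to at most $\eps n$.
\item[BS3] $\eta(\rho)\leq\eps$.
\end{description}
\end{definition}

\subsection{The free energy}
The main result says that the phase space splits into Bethe states, any one of which determines the free energy through the Bethe formula.

\begin{theorem}\label{Tmain}
Assume {\bf POS} and let $\Lambda(n)\to\infty$. There are $\eps=\eps(n)\to0$ and a set $\cN$ of density one among the admissible integers such that the following holds w.h.p.\ as $n\to\infty$ in $\cN$. There is a partition $S_0,S_1,\ldots,S_\ell$ of $\Omega^V$, with $\ell\leq\Lambda(n)$ and $\mu_{\G}(S_0)\leq\eps$, such that each $S_i$, $i\geq1$, is an $\eps$-Bethe state and
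\[
\big|\log Z(\G,S_i)-\cB_{\G}(\nu^{S_i})\big|\leq\eps n,\qquad\big|\log Z(\G)-\cB_{\G}(\nu^{S_i})\big|\leq\eps n .
\]
\end{theorem}

If we ask only for a fixed point, no sizes have to be excluded.

\begin{theorem}\label{Tfix}
Assume {\bf POS}. W.h.p.\ $\G$ has an $o(1)$-fixed point $\nu$ with $\log Z(\G)=\cB_{\G}(\nu)+o(n)$.
\end{theorem}

\subsection{States of exponentially small mass}
The Bethe formula remains exact when the phase space is cut into exponentially many pieces by observing some information about every spin. Fix a surjection $\kappa:\Omega\to\cY$. The {\em fibre} of $y\in\cY^V$ is the set of all $\sigma$ with $\kappa(\sigma_v)=y_v$ for every $v$. Obtain $G^y$ from $G$ by replacing $p$ at the variable $v$ by
\[
p_{y_v}(\chi)=p(\chi)\mathbf 1\{\kappa(\chi)=y_v\}.
\]
If $S$ lies in the fibre of $y$, then $Z(G,S)=Z(G^y,S)$, and the definitions above apply to $G^y$.

\begin{theorem}\label{Tobs}
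Assume {\bf POS}, fix $\kappa$ and let $\Lambda(n)\to\infty$. There are $\eps(n)\to0$ and a set $\cN$ of density one such that w.h.p.\ as $n\to\infty$ in $\cN$ the following holds. Every fibre can be cut into at most $\Lambda(n)$ parts so that, apart from parts of total $\mu_{\G}$-mass at most $\eps$, each part $S$ of the fibre of $y$ is an $\eps$-Bethe state of $\G^y$ with
\[
\big|\log Z(\G,S)-\cB_{\G^y}(\nu^S)\big|\leq\eps n .
\]
\end{theorem}

Thus the entropy of the decomposition is $\log Z(\G)$ minus the mean Bethe free energy of its states, up to $o(n)$. This is the relation between complexity and free energy used in the cavity method. Adjoining to each spin a coordinate that the weight functions ignore preserves {\bf POS}. In this way $\kappa$ can model any noisy observation with finitely many outcomes. For instance, it can reveal each spin independently with a fixed probability, as in decimation.

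\subsection{A variational bound}
One half of {\bf H2} holds without {\bf POS}, and for Bethe states of any mass.

\begin{theorem}\label{Tup}
For every $\eps>0$ there is $\delta>0$ such that w.h.p., for every $y$, every $\delta$-Bethe state $S$ of $\G^y$ contained in the fibre of $y$ satisfies $\log Z(\G,S)\leq\cB_{\G^y}(\nu^S)+\eps n$.
\end{theorem}

In its variational form the bound does not even need random weights. Given arbitrary functions $\psi_a\geq0$ and $p_v\geq0$, and marginals $\rho_v\in\cP(\Omega)$, $\rho_a\in\cP(\Omega^{\partial a})$, let
\[
\cF(\rho)=\sum_a\big(\E_{\rho_a}[\log\psi_a]+\Ent(\rho_a)\big)+\sum_v\big(\E_{\rho_v}[\log p_v]-(d-1)\Ent(\rho_v)\big).
\]
Let $\cF^*$ be the maximum of $\cF$ subject to $\rho_a$ having marginal $\rho_v$ at every $v\in\partial a$.

\begin{theorem}\label{Tvar}
There is $C=C(d,k,q)$ such that w.h.p.\ the graph underlying $\GG$ has the following property. For every choice of non-negative weights $(\psi_a),(p_v)$ with partition function $Z>0$,
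\[
\log Z\leq\cF^*+Cn\,\frac{\log\log n}{\log n}.
\]
\end{theorem}

\subsection{Discussion and related work}
\subsubsection*{Mathematical work}
Bethe state decompositions were constructed by Coja-Oghlan and Perkins, first for Poisson degrees~\cite{CPstates} and then for regular ones~\cite{CP}. Their formula for $\Phi$~\cite[Theorem 2.6]{CP} needs all the states together with their masses, and it averages over the states inside the logarithms. In Theorem~\ref{Tmain} a single state suffices. The same authors proved the Bethe formula under the hypothesis of replica symmetry~\cite{CPrs}. Chen, Wang and Zhang~\cite{CWZ} recently showed, for the hard-core model and the Potts antiferromagnet, that the homogeneous fixed point gives the right free energy in the replica symmetric phase and fails beyond it. For ferromagnets in a uniform field the Bethe formula goes back to~\cite{DM,DMSS}.

In fully connected models the counterpart of {\bf H2} is the formula of Thouless, Anderson and Palmer~\cite{TAP}, established in~\cite{ChenPan,Subag,CPS}. Those proofs use Gaussian disorder, and for Ising spins also the Parisi formula. Our proof uses neither ultrametricity nor the results of~\cite{OAI,PanMP,PanPotts}.

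The upper bound applies the first moment inequality for colorings of random regular graphs~\cite{Bowen,BSz} to many independent samples from one state. The use of many samples follows Austin~\cite{Austin} and Subag~\cite{Subag}. Bapst and Coja-Oghlan~\cite{BCO} combined a decomposition into states with moment calculations. The lower bound uses the interpolation method~\cite{FL,PT} in the form of~\cite[Proposition 5.2]{CP}, the Aizenman--Sims--Starr scheme~\cite{ASS}, and invariance under random reweighting in the spirit of~\cite{AC,PanSpin}. The new step is to reweight the {\em states} by fractional powers of their cavity factors and by their own Bethe free energies. This permits us to differentiate the interpolation bound with respect to an exponent without knowing how the states are organized.

\subsubsection*{The physics perspective}
With one step of replica symmetry breaking, Theorem~\ref{Tmain} corresponds to the rule that fixes the Parisi parameter by requiring the complexity to vanish~\cite{Monasson,MP}. With several steps, our exponent rescales all Parisi parameters at once.

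We do not remove {\bf POS} from the lower bound, nor the exceptional sizes from Theorems~\ref{Tmain} and~\ref{Tobs}. As in~\cite{CP}, the fixed points are approximate. For the clusters of a dynamically broken phase we obtain only the upper bound of Theorem~\ref{Tup}.

\section{Preliminaries}\label{S3}

The letter $C$ denotes constants that depend only on $d,k,\Omega,p,\psi_{\min}$.

\subsection{Pinning}
The following lemma comes from~\cite{Montanari,RT,CKPZ}.

\begin{lemma}\label{Lpin}
Let $\xi_1,\ldots,\xi_r$ be random variables with at most $Q$ values each. Let $u_1,u_2,\ldots$ be uniform on $\{1,\ldots,r\}$ and let $\theta$ be uniform on $\{0,\ldots,L-1\}$, all independent. Given $\theta$, the $u_i$ and $\xi_{u_1},\ldots,\xi_{u_\theta}$, consider the law of $(\xi_{u_{\theta+1}},\ldots,\xi_{u_{\theta+h}})$. Its expected total variation distance from the product of its marginals is at most $h\sqrt{(\log Q)/L}$.
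\end{lemma}
\begin{proof}
The expected entropy $H_j$ of $\xi_{u_{j+1}}$ given $\xi_{u_1},\ldots,\xi_{u_j}$ is non-increasing in $j$ and lies in $[0,\log Q]$. The expected relative entropy of the two laws is $\sum_{j<h}\E[H_\theta-H_{\theta+j}]\leq h^2(\log Q)/L$. Now apply the inequalities of Pinsker and Jensen.
\end{proof}

\begin{lemma}\label{Lstab}
If $\rho'\leq D\rho$ are distributions on $\Omega^V$, then $n^{-1}\sum_v\TV{\rho'_{\nabla v}-\rho_{\nabla v}}\leq D\sqrt{\eta(\rho)}$.
\end{lemma}
\begin{proof}
Let $f_v(\sigma)$ be the indicator of $\rho'_{\nabla v}(\sigma_{\nabla v})>\rho_{\nabla v}(\sigma_{\nabla v})$ and let $f=n^{-1}\sum_vf_v$. The left side equals $\E_{\rho'}f-\E_\rho f\le D\,\E_\rho|f-\E_\rho f|$, and $\operatorname{Var}_\rho f\leq\eta(\rho)$.
\end{proof}

\subsection{Two local functionals}
Let $\rho$ be supported on the fibre of $y$. Write $p_v=p_{y_v}$ and $|p_v|=\sum_\chi p_v(\chi)$. Set
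\[
b_v(\rho)=\log|p_v|-\log\E_\rho\prod_{a\in\partial v}\psi_a^{-1},\qquad b_a(\rho)=-\log\E_\rho\psi_a^{-1}.
\]
For proper $v$, let $\rho^{v}$ be the distribution on $\Omega^{\nabla v}$ proportional to $\rho_{\nabla v}/\prod_{a\in\partial v}\psi_a$, and let
\[
\Delta_v(\rho)=\Big\|\rho^v-\frac{p_v}{|p_v|}\otimes\bigotimes_{u\in\nabla v\setminus v}\rho^v_u\Big\|_{\mathrm{TV}}.
\]
For improper $v$ let $\Delta_v(\rho)=1$. Finally, put
\[
b_G(\rho)=\frac1n\sum_vb_v(\rho)-\frac{k-1}n\sum_ab_a(\rho),\qquad\Delta_G(\rho)=\frac1n\sum_v\Delta_v(\rho).
\]
Every summand is bounded by $C$ and is a $C$-Lipschitz function of the marginal of $\rho$ on one star. The next lemma is an approximate form of standard identities~\cite[Chapter 14]{MM}.

\begin{lemma}\label{Lloc}
The distribution $\rho$ and its standard messages $\nu$ satisfy {\bf BS1} and {\bf BS2} in $G^y$ with $\eps=C\Delta_G(\rho)$. Moreover, the three numbers $nb_G(\rho)$, $\cB_{G^y}(\nu)$ and $\cF(\rho)$ differ by at most $Cn\Delta_G(\rho)$.
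\end{lemma}
\begin{proof}
Let $v$ be proper. Up to an error $C\Delta_v$, the law $\rho_{\nabla v}$ is proportional to $p_v\prod_{a\in\partial v}\psi_a\prod_{u\neq v}\rho^v_u$. Dividing this expression by one $\psi_a$ makes the spins in $\partial a$ independent. Hence, for $a\in\partial v$ and $u\in\partial a\setminus v$, the following hold up to $C\Delta_v$:
\begin{gather*}
\nu_{u\to a}=\rho^v_u,\qquad\nu_{v\to a}=\BP(\nu)_{v\to a},\qquad b_v=\log z_v,\qquad b_a=\log z_a,\\
\rho_a=\frac{\psi_a\prod_{w\in\partial a}\nu_{w\to a}}{z_a},\qquad
\rho_v=\frac{p_v\prod_{a'\in\partial v}\hat\nu_{a'\to v}}{z_v}=\frac{\nu_{v\to a}\hat\nu_{a\to v}}{z_a}.
\end{gather*}
This proves everything except the claim on $\cF$. With $D$ the relative entropy,
\[
\cF(\rho)=\sum_a\Big[\E_\rho\log\psi_a-D\Big(\rho_a\,\Big\|\bigotimes_{u\in\partial a}\rho_u\Big)\Big]-\sum_v\E_\rho\log\frac{\rho_v}{p_v}.
\]
By the identities above, the term of $a$ is $\sum_{u\in\partial a}\E_\rho\log\hat\nu_{a\to u}-(k-1)\log z_a$ up to $C\sum_{u\in\partial a}\Delta_u$. The term of $v$ is $\sum_{a\in\partial v}\E_\rho\log\hat\nu_{a\to v}-\log z_v$ up to $C\Delta_v$. Indeed, if the relevant $\Delta_u$ are below a small constant, then all probabilities involved are bounded away from zero on the supports of the priors. Otherwise it suffices that both sides are bounded. On summing, the terms with $\hat\nu$ cancel.
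\end{proof}

\section{The free energy: upper bound}\label{S4}

\subsection{Outline}
On a random regular factor graph, a distribution without long-range pair correlations cannot have more entropy than the Bethe formula allows. This is true even if the distribution depends on the graph. Let $K_n=\lfloor\log n/(20k\log q)\rfloor$.

\begin{proposition}\label{Pent}
W.h.p.\ $\G$ is such that for all distributions $\rho$ on $\Omega^V$ and all integers $1\le K\leq K_n$,
\[
\Ent(\rho)\leq\sum_a\Ent(\rho_a)-(d-1)\sum_v\Ent(\rho_v)+Cn\Big(\frac{\log(K+1)}K+q^K\eta(\rho)^{1/4}\Big),
\]
where $C$ depends only on $d,k,q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tup}]
For $\rho=\mu_{\G}(\,\cdot\mid S)$ we have the exact identity
\begin{equation}\label{eGibbs}
\log Z(\G,S)=\Ent(\rho)+\sum_a\E_\rho\log\psi_a+\sum_v\E_\rho\log p_v .
\end{equation}
So Proposition~\ref{Pent} and {\bf BS3} give $\log Z(\G,S)\leq\cF(\rho)+\eps n/2$, if we choose first $K$ large and then $\delta$ small. Dividing the law in {\bf BS2} by $\prod_{a\in\partial v}\psi_a$ shows that $\Delta_{\G}(\rho)\leq C\delta+o(1)$. Lemma~\ref{Lloc} completes the proof.
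\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tvar}]
Apply Lemma~\ref{Lpin} to the spins on the stars under the Boltzmann distribution, with $L=\lceil\sqrt n\rceil$ and $h=2$. We obtain a partition of $\Omega^V$ into at most $e^{C\sqrt n}$ sets $S$ whose conditional distributions $\rho$ have $\eta(\rho)\leq Cn^{-1/4}$ on Boltzmann average. The average of $\log Z(\GG,S)$ is at least $\log Z-C\sqrt n$. By \eqref{eGibbs} and Proposition~\ref{Pent} with $K=K_n$, it is at most
\[
\cF^*+Cn\big(\log(K_n+1)/K_n+n^{1/40-1/16}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{Pent}}
For a coloring $\tau:V\to\Omega^K$, let $Q_\tau$ be the empirical distribution of the $k$-tuples of colors seen by the constraints. It determines the empirical distribution $r_\tau$ of the colors of the variables. Since $q^{Kk}\leq n^{1/20}$, for large $n$ there are at most $\exp(n^{1/5})$ possible values of $Q_\tau$.

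Let $N_K(Q)$ be the number of $\tau$ with $Q_\tau=Q$, and let $r$ be the corresponding distribution of colors. There are at most $e^{n\Ent(r)}$ ways to color the variables and at most $e^{m\Ent(Q)}$ ways to color the constraint clones. The random matching respects a given pair of colorings with probability
\[
\frac{\prod_\chi(dn\,r(\chi))!}{(dn)!}\leq\exp\big(-dn\Ent(r)+n^{1/5}\big).
\]
By Markov's inequality and a union bound, w.h.p.\ for all $K\le K_n$ and all $Q$,
\begin{equation}\label{efirst}
\log N_K(Q)\leq m\Ent(Q)-(d-1)n\Ent(r)+n^{1/4}.
\end{equation}

Fix a graph satisfying \eqref{efirst}, and let $\tau$ consist of $K$ independent samples from $\rho$. Conditioning on $Q_\tau$ gives
\begin{equation}\label{eK}
K\Ent(\rho)=\Ent(\tau)\leq2n^{1/4}+m\,\E\Ent(Q_\tau)-(d-1)n\,\E\Ent(r_\tau).
\end{equation}
The mean $\E Q_\tau=m^{-1}\sum_a\rho_a^{\otimes K}$ is the law of $K$ samples from $\rho_a$ for a uniformly random $a$. The empirical distribution of these samples is a sufficient statistic for $a$, and it takes at most $(K+1)^{q^k}$ values. Therefore
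\[
\E\Ent(Q_\tau)\leq\Ent(\E Q_\tau)\leq\frac Km\sum_a\Ent(\rho_a)+q^k\log(K+1).
\]
Next, every coordinate of $r_\tau$ has variance at most $K\eta(\rho)$. Since $|x\log x-x'\log x'|\leq2|x-x'|^{1/2}$ on $[0,1]$ and entropy is concave,
\[
\E\Ent(r_\tau)\geq\Ent(\E r_\tau)-2q^K(K\eta(\rho))^{1/4}\geq\frac Kn\sum_v\Ent(\rho_v)-2q^K(K\eta(\rho))^{1/4}.
\]
Insert both estimates in \eqref{eK} and divide by $K$. \qed

\section{The free energy: lower bound}\label{S5}

\subsection{Outline}
We assume {\bf POS} throughout this section. The states are obtained by pinning. Given a factor graph $G$ and an integer $L$, choose $\theta$ uniformly from $\{0,\ldots,L-1\}$ and let $U$ be a list of $\theta$ independent uniformly random variables. Partition $\Omega^V$ according to the fibre and the spins on the stars of $U$. For a non-empty class $\alpha$ we write $b_G(\alpha)$, $\Delta_G(\alpha)$ and $\eta_G(\alpha)$ for the values of the three functionals at $\mu_G(\,\cdot\mid\alpha)$. Lemma~\ref{Lpin}, applied in each fibre, gives
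\begin{equation}\label{eeta}
\E_U\sum_\alpha\mu_G(\alpha)\eta_G(\alpha)\leq CL^{-1/2}.
\end{equation}

\begin{proposition}\label{Plow}Let $\vn$ be uniform on the admissible integers in $[n_0,2n_0]$ and let $\G=\G(\vn)$. Then
\begin{align*}
\lim_{L\to\infty}\limsup_{n_0\to\infty}\ \E\sum_\alpha\mu_{\G}(\alpha)\Delta_{\G}(\alpha)&=0,\\
\limsup_{L\to\infty}\limsup_{n_0\to\infty}\ \E\sum_\alpha\mu_{\G}(\alpha)\Big(b_{\G}(\alpha)-\frac{\log Z(\G,\alpha)}{\vn}\Big)&\leq0.
\end{align*}
\end{proposition}

The first assertion is a version of the decomposition theorem of~\cite{CP}. The second is the lower bound. We first derive the theorems from them.

\begin{proof}[Proof of Theorems~\ref{Tmain} and~\ref{Tobs}]
Take $n_0\to\infty$ and then $L\to\infty$. By \eqref{eeta}, Proposition~\ref{Plow} and Lemma~\ref{Lloc}, for any $\delta>0$ the classes that are not $\delta$-Bethe states have expected mass tending to zero. The same holds for the classes with $|\cB_{\G^y}(\nu^\alpha)-\vn b_{\G}(\alpha)|>\delta\vn$.

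The difference $b_{\G}(\alpha)-\vn^{-1}\log Z(\G,\alpha)$ is at least $-C$, because $Z(\G,\alpha)\le1$. By Theorem~\ref{Tup}, the mean of its negative part therefore tends to zero. By Proposition~\ref{Plow}, so does the mean of its absolute value.

Hence for every integer $r$ there is $L_r$ with the following property. If $n_0$ is large, then for all but a $1/r$ fraction of the admissible $n\in[n_0,2n_0]$, the conclusion of Theorem~\ref{Tobs} holds with probability at least $1-1/r$, with $\eps=1/r$ and at most $e^{CL_r}$ parts per fibre. Let $r$ be constant on dyadic intervals and tend to infinity slowly enough. This proves Theorem~\ref{Tobs}.

For Theorem~\ref{Tmain}, take $\kappa$ constant and assume, as we may, that $\Lambda(n)\le n$. Put the exceptional parts and all parts of mass less than $n^{-2}$ into $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfix}]
For admissible $n'\leq n$ we couple $\G(n)$ and $\G(n')$ as follows. Among the first $dn'/k$ constraints of $\G(n)$, keep those that meet only the first $n'$ variables. Match the clones of the others uniformly with the unused clones of these variables. By symmetry the result is distributed as $\G(n')$, and the two graphs differ in at most $C(n-n')$ nodes.

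Now choose $n'\in\cN$ with $n-n'=o(n)$. Take the messages of a state of $\G(n')$ from Theorem~\ref{Tmain} and extend them arbitrarily to $\G(n)$. The fixed point error, the Bethe free energy and $\log Z$ each change by $o(n)$.
\end{proof}

It remains to prove Proposition~\ref{Plow}. For $0<t<1$ let
\[
\Phi(t)=\limsup_{n\to\infty}\frac1n\E\log\sum_yZ(\G(n)^y)^t .
\]
By the coupling just described, the limit superior is unchanged if $n$ is restricted to multiples of $k$. For constant $\kappa$ we simply have $\Phi(t)=t\Phi$, and on a first reading all the $y$'s may be ignored.

Adding nodes to the graph multiplies the weight of each state by a cavity factor $z$. The increment of the free energy involves $\log\bck z$, where $\bck{\,\cdot\,}$ averages over the states. The Bethe formula instead involves $\bck{z\log z}/\bck z$, which is the derivative of $\log\bck{z^t}$ at $t=1$. Section~\ref{Sint} bounds $\Phi(t)$ from above by expressions of the type $\log\bck{z^t}$. Section~\ref{Sder} shows that tightness of this bound at $t=1$ controls the derivative. Section~\ref{Scav} extracts from the graph a kernel for which the bound is tight, and identifies the derivative.

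\subsection{Interpolation with an exponent}\label{Sint}
From now on a kernel is given by countably many {\em states} $s$ with probabilities $w_s$, finitely many {\em sites} $x$, and distributions $\mu_{s,x}\in\cP(\Omega)$. This is a step function on $[0,1]^2$. We write $\bck f=\sum_sw_sf(s)$.

With $\psi$ drawn from $P$ and independent uniformly random sites $x_1,\ldots,x_k$, a {\em constraint factor} and a {\em field} are the random functions
\[
s\mapsto\sum_{\tau\in\Omega^k}\psi(\tau)\prod_{i=1}^k\mu_{s,x_i}(\tau_i)\qquad\text{and}\qquad
(s,\chi)\mapsto\sum_{\tau\in\Omega^k:\,\tau_1=\chi}\psi(\tau)\prod_{i=2}^k\mu_{s,x_i}(\tau_i).
\]
A {\em variable factor} is the function $(s,y)\mapsto\sum_\chi p_y(\chi)\prod_{j=1}^df_j(s,\chi)$, where $y\in\cY$ and $f_1,\ldots,f_d$ are independent fields.

It is convenient to group the factors into blocks that use equally many sites. Let $X(s,y)$, $y\in\cY^k$, be the sum of the logarithms of $k$ independent variable factors. Let $Y(s)$ be the sum of the logarithms of $d(k-1)$ independent constraint factors. Both are bounded by $C$ in absolute value. Put
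\[
X^{[t]}(s)=\log\sum_{y\in\cY^k}\exp(tX(s,y)).
\]
Subscripts and primes denote independent copies.

\begin{proposition}\label{Pint}
For every kernel, $0<t<1$ and $N\geq1$,
\[
\E\log\Big\langle\exp\sum_{i\leq N}X_i^{[t]}\Big\rangle-\E\log\Big\langle\exp\sum_{j\leq N}tY_j\Big\rangle\geq\E\log\sum_yZ(\G(kN)^y)^t-CN^{2/3}.
\]
\end{proposition}
\begin{proof}
Let $n=kN$. Take a Poisson process $(u_l)$ on $(0,\infty)$ with intensity $tu^{-1-t}du$. Give its points independent marks $(s_l,y_l)$, with $s_l$ drawn from $w$ and $y_l$ uniform on $\cY^n$. For a function $f$ bounded away from $0$ and $\infty$, the points $u_lf(s_l,y_l)$ have the same law as the points $u_l(\E f^t)^{1/t}$, by the mapping theorem for Poisson processes. The sum $\sum_lu_l$ is a positive stable variable, so its logarithm is integrable. Thus
\begin{equation}\label{ePD}
t\,\E\log\frac{\sum_lu_lf(s_l,y_l)}{\sum_lu_l}=\log\Big\langle\sum_yf(\,\cdot\,,y)^t\Big\rangle-n\log|\cY|.
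\end{equation}

Consider the system whose configurations are the pairs $(l,\sigma)$ with $\sigma$ in the fibre of $y_l$, with a priori weight $u_l\prod_vp(\sigma_v)/\sum_ju_j$. Let $M=dN-N^{2/3}$. At time $\zeta\in[0,1]$ we multiply this weight by three independent Poisson families of factors:
\begin{enumerate}[(i)]
\item on average $(1-\zeta)M$ constraints, each attached to $k$ random free clones;
\item on average $\zeta kM$ fields, each attached to one random free clone and evaluated at $s_l$ and the spin there;
\item on average $(1-\zeta)(k-1)M$ constraint factors, evaluated at $s_l$.
\end{enumerate}
At least $N^{2/3}$ clones remain free, except with probability $\exp(-\Omega(N^{1/3}))$. If the clones run out, we set the partition function to one. These events contribute negligibly in what follows.

Let $F(\zeta)$ be the expected logarithm of the partition function. Let $\delta_1,\delta_2,\delta_3$ be its expected increments on adding one factor of the respective type. Differentiating the Poisson weights gives
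\[
F'(\zeta)=M\big(k\delta_2-\delta_1-(k-1)\delta_3\big).
\]
Regard the configurations, with their Boltzmann weights, as the states of two kernels. The kernel $\mu^\circ$ has the free clones as sites and the point masses at their spins as entries. The kernel $\mu'$ has entries $\mu_{s_l,x}$. Expanding $\log z=-\sum_{\ell\ge1}(1-z)^\ell/\ell$, we get
\[
\frac{F'(\zeta)}M=\sum_{\ell\geq1}\frac1\ell\,\E\big[A_\ell(\mu^\circ,\ldots,\mu^\circ)+(k-1)A_\ell(\mu',\ldots,\mu')-kA_\ell(\mu^\circ,\mu',\ldots,\mu')\big]+O(N^{-2/3}).
\]
The error accounts for drawing clones without replacement. By {\bf POS}, $F(1)\geq F(0)-CN^{1/3}$.

Finally, fix the numbers of factors at $(dN,0,d(k-1)N)$ when $\zeta=0$ and at $(0,dn,0)$ when $\zeta=1$. This changes $F(0)$ and $F(1)$ by at most $CN^{2/3}$. Applying \eqref{ePD} at both ends gives the assertion.
\end{proof}

\subsection{Differentiating the bound}\label{Sder}
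For a random kernel let
\[
\Psi(i,j)=\E\log\Big\langle\exp\Big(\sum_{h\leq i}X_h^{[1]}+\sum_{h\leq j}Y_h\Big)\Big\rangle .
\]
Let $\bck{\,\cdot\,}_{ij}$ be the probability distribution on tuples $(s,y_1,\ldots,y_i)$ proportional to
\[
w_s\exp\Big(\sum_{h\leq i}X_h(s,y_h)+\sum_{h\leq j}Y_h(s)\Big).
\]
Further, put $\bar X_i=i^{-1}\sum_{h\leq i}X_h(s,y_h)$ and $\bar Y_j=j^{-1}\sum_{h\leq j}Y_h(s)$.

\begin{proposition}\label{Pder}
For every $0<t<1$ there are $A,I_0,\delta>0$ such that the following holds for every random kernel and all $I\geq I_0$. Let $i,j$ be independent and uniform on $\{I,\ldots,2I-1\}$, and suppose that
\[
\E[\Psi(i+1,j)-\Psi(i,j+1)]\leq k\Phi+\delta .
\]
Then there is a random distribution $\bck{\,\cdot\,}_*$, with density at most $A$ with respect to $\bck{\,\cdot\,}_{ij}$, such that
\[
\E\bck{\bar X_i-\bar Y_j}_*\leq k\,\frac{\Phi-\Phi(t)}{1-t}+C(1-t).
\]
\end{proposition}
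\begin{proof}
Set $\delta=(1-t)^2$. Choose $N$ such that the right side in Proposition~\ref{Pint} is at least $N(k\Phi(t)-\delta)$. Then choose integers $R\geq N/\delta$ and $I_0\geq R/\delta$. With $i',j'$ independent and uniform on $\{0,\ldots,R-1\}$, obtain $\bck{\,\cdot\,}_*$ by reweighting $\bck{\,\cdot\,}_{ij}$ with
\begin{equation}\label{etilt}
\exp\Big(\sum_{h\leq i'}X_h'^{\,[t]}(s)+\sum_{h\leq j'}tY'_h(s)\Big).
\end{equation}
Its density is at most $A=e^{CR}$. With fresh copies $X,Y$ define
\[
g(r)=\E\log\bck{\exp X^{[r]}}_*-\E\log\bck{\exp(rY)}_*\qquad(0\le r\le1).
\]
The distribution $\bck{\,\cdot\,}_*$ does not depend on $r$, and $X,Y$ are bounded. Hence $|g''|\leq C$. We estimate $g(t)$, $g(1)$ and $g'(1)$.

Apply Proposition~\ref{Pint} to the kernel whose states are weighted by $\bck{\,\cdot\,}_*$, and take expectations. Each term on the left is a sum of $N$ bounded increments, in which one block is added. The $h$th increment is the corresponding term of $g(t)$ with $i'$, or $j'$, shifted by $h-1$. Such a shift changes the law of $i'$ or $j'$ by at most $N/R$ in total variation. Dividing by $N$, we find
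\begin{equation}\label{egt}
g(t)\geq k\Phi(t)-C\delta .
\end{equation}

Next, define $\Psi_*(i,j)$ like $\Psi(i,j)$, but with the factor \eqref{etilt} inside the bracket. Then $g(1)=\E[\Psi_*(i+1,j)-\Psi_*(i,j+1)]$. Since $|\Psi_*-\Psi|\leq CR$, and since the laws of $(i+1,j)$ and $(i,j+1)$ are within $2/I$ of each other,
\begin{equation}\label{eg1}
g(1)\leq\E[\Psi(i+1,j)-\Psi(i,j+1)]+CR/I\leq k\Phi+C\delta .
\end{equation}

The derivative of the first term of $g$ at $r=1$ is the mean of $X_{i+1}(s,y_{i+1})$ under $\bck{\,\cdot\,}_{i+1,j}$ reweighted by \eqref{etilt}. The blocks $X_1,\ldots,X_{i+1}$ are exchangeable, so we may replace $X_{i+1}$ by $\bar X_{i+1}$. Shifting $i$ back by one costs $C/I$. The second term is handled in the same way. Thus
\[
\big|g'(1)-\E\bck{\bar X_i-\bar Y_j}_*\big|\le C/I .
\]
Taylor's formula gives $g'(1)\leq(g(1)-g(t))/(1-t)+C(1-t)$, and the assertion follows from \eqref{egt} and \eqref{eg1}.
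\end{proof}

\subsection{The kernel of the cavities}\label{Scav}
Fix $I$. We need three further parameters $T,c,\gamma$, ordered as
\[
I\ll T\ll c\ll\gamma\ll L\ll n_0 .
\]
For the rest of this section, $o(1)$ denotes a quantity that vanishes when we take the limit superior of its absolute value in $n_0$, then $L$, then $\gamma$, then $c$ and finally $T$.

Let $\G(n,c)$ be $\G(n)$ without its last $c$ constraints. Its $kc$ unmatched variable clones are called {\em cavities}. Let $H=\G(\vn,c)$, and partition its phase space into classes $\alpha$ as before. Following~\cite{CP}, we pin a second time. Let $W$ be a list of independent uniformly random cavities, whose length is uniform on $\{0,\ldots,T-1\}$. A {\em state} $s$ specifies a class $\alpha$ and the spins at $W$; we keep only the non-empty states.

Let $\varphi$ be one of the two functionals $b$ and $\Delta$. Our kernel has the cavities as its sites, and
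\begin{equation}\label{ekernel}
w_s\propto\mu_H(s)\exp(\gamma\varphi_H(\alpha)),\qquad\mu_{s,x}=\text{the law of the spin at $x$ under }\mu_H(\,\cdot\mid s).
\end{equation}
The exponential factor favors the classes on which $\varphi$ is largest. Its purpose is to make all the other reweightings harmless, as in part (iv) below.

\begin{proposition}\label{Pcav}
For either choice of $\varphi$ and all $I\leq i,j<2I$, the kernel \eqref{ekernel} has the following properties.
\begin{enumerate}[(i)]
\item $\Psi(i+1,j)-\Psi(i,j+1)=k\Phi+o(1)$.
\item $\E\bck{|\bar X_i-\bar Y_j-kb_H(\alpha)|}_{ij}\leq CI^{-1/2}+o(1)$.
\item $\E\bck{\Delta_H(\alpha)}_{ij}=o(1)$.
\item If $A$ is fixed and $\bck{\,\cdot\,}_*$ has density at most $A$ with respect to $\bck{\,\cdot\,}_{ij}$, then
\[
\E\sum_\alpha\mu_{\G}(\alpha)\varphi_{\G}(\alpha)\leq\E\bck{\varphi_H(\alpha)}_*+o(1).
\]
\end{enumerate}
\end{proposition}

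\begin{proof}
For $i,j\leq2I$, obtain $H'$ from $H$ by adding $d(k-1)j$ constraints, and $ki$ variables with $d$ further constraints each. We call these $d(k-1)j$ constraints and $ki$ variables the {\em new nodes}. The loose constraint clones are attached to distinct uniformly random cavities. With probability $1-O(I^2/c)$ the sites in $X_1,\ldots,X_i,Y_1,\ldots,Y_j$ are distinct. In this case we build $H'$ from the same sites and weight functions. We write $s'$ and $\alpha'$ for $s$ and $\alpha$ supplemented by the values $y_1,\ldots,y_i$ of $\kappa$ at the new variables. We begin with three observations.

\smallskip\noindent{\em The law of $H'$.}
Given $\vn=n$, let $n'=n+ki$ and $c'=c-d(k-1)(i+j)$. Mark $ki$ random variables and $d(k-1)j$ random constraints of $\G(n',c')$. With probability $1-O(1/n)$, all clones of the marked variables are matched to distinct unmarked constraints. Given this event, the marked graph is distributed as $H'$ with its new nodes, up to relabelling. Here we use the permutation invariance of $P$.

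Any two choices for the partners of the marked clones are related by boundedly many switchings, and each switching changes $\log Z$ by at most $C$. So conditioning on the above event changes $\E\log Z$ by $O(1/n)$. The constants in these two estimates may depend on $c$.

With probability tending to one as $n_0\to\infty$, the stars of $U$ contain no cavity, so they are the same in $H$, $H'$ and $\G$. With probability tending to one, $U$ also agrees with a list drawn uniformly from the variables of $H'$. We disregard the exceptional events. With probability $1-O(TI/c)$, the list $W$ agrees with one drawn uniformly from the cavities of $H'$. Consequently, up to $o(1)$ in total variation,
\begin{equation}\label{eexch}
\text{given $(H',U,W)$ with its nodes randomly relabelled, the new nodes are independent and uniform.}
\end{equation}

\smallskip\noindent{\em Stability.}
The marginal of $\mu_{H'}(\,\cdot\mid s')$ on the variables of $H$ has density at most $e^{Cc}/\mu_H(s\mid\alpha)$ with respect to $\mu_H(\,\cdot\mid\alpha)$. Each class contains at most $q^T$ states, and $H$ and $H'$ differ in at most $Cc$ stars. Thus Lemma~\ref{Lstab} and \eqref{eeta} show that, for $f\in\{b,\Delta\}$,
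\begin{equation}\label{estab}
\E\sum_s\mu_H(s)\max_{y_1,\ldots,y_i}|f_{H'}(s')-f_H(\alpha)|\leq Cq^Te^{Cc}L^{-1/4}+Cc/n_0 .
\end{equation}
The same bound holds with $f_{H'}(\alpha')$ or $f_{\G}(\alpha)$ in place of $f_{H'}(s')$. Because $n_0$ and $L$ tend to infinity first, the right side is $o(1)$ even after multiplication by $e^{C(\gamma+c)}$. So \eqref{estab} may be used under any of the reweighted distributions in this proof.

\smallskip\noindent{\em Factorization.}
Consider the spins at the at most $CI$ sites used by the blocks. Let $e(s)$ be the total variation distance between their joint law under $\mu_H(\,\cdot\mid s)$ and the product of their marginals. The factor $\exp(\gamma\varphi_H(\alpha))$ is constant on each class and does not depend on $W$. Therefore Lemma~\ref{Lpin}, applied in each class, gives $\E\bck{e}\leq CIT^{-1/2}$, uniformly in $\gamma$.

If the joint law were exactly a product, then we would have
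\begin{equation}\label{efact}
\frac{Z(H',s')}{Z(H,s)}=\exp(i\bar X_i+j\bar Y_j),\qquad
i\bar X_i=\sum_{v\text{ new}}b_v(s'),\qquad j\bar Y_j=\sum_{a\text{ new}}b_a(s'),
\end{equation}
and $\Delta_v(s')=0$ for every proper new variable $v$. In general these identities hold up to $e^{CI}e(s)$. The new variables are proper with probability $1-o(1)$.

\smallskip
We now prove (i). With the pinning carried out in $G=\G(n,c)$, let
\[
\Xi(n,c)=\E\log Z(G)+\E\log\sum_\alpha\mu_G(\alpha)\exp(\gamma\varphi_G(\alpha)).
\]
By \eqref{efact} and then \eqref{estab},
\[
\Psi(i,j)=\E\log\frac{\sum_{\alpha'}Z(H',\alpha')\exp(\gamma\varphi_{H}(\alpha))}{\sum_\alpha Z(H,\alpha)\exp(\gamma\varphi_H(\alpha))}+o(1)
=\E\big[\Xi(\vn+ki,c')-\Xi(\vn,c)\big]+o(1).
\]
In the first step both logarithms are bounded by $CI$, so coinciding sites contribute $o(1)$. The pairs $(i+1,j)$ and $(i,j+1)$ lead to the same value $c''$ of $c'$. Hence
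\[
\Psi(i+1,j)-\Psi(i,j+1)=\E\big[\Xi(\vn+ki+k,c'')-\Xi(\vn+ki,c'')\big]+o(1).
\]
The average over $\vn$ telescopes. Since $\Xi(n,c'')/n\to\Phi$ with the other parameters fixed, it tends to $k\Phi$.

For (ii) and (iii), consider the distribution
\[
w'_{s'}\propto\mu_{H'}(s')\exp(\gamma\varphi_{H'}(\alpha')).
\]
By \eqref{estab} and \eqref{efact}, its expected total variation distance from $\bck{\,\cdot\,}_{ij}$ is $o(1)$. Now $w'$ is determined by $(H',U,W)$ and makes no reference to which nodes are new. So by \eqref{eexch}, under $w'$ the averages of $b_v(s')$ and $b_a(s')$ over the new nodes are within $CI^{-1/2}+o(1)$ in mean of their averages over all nodes. The ratio of constraints to variables in $H'$ tends to $d/k$. Together with \eqref{efact} this yields
\[
\E\bck{|\bar X_i-\bar Y_j-kb_{H'}(s')|}_{ij}\leq CI^{-1/2}+o(1).
\]
Likewise, for a new variable $v$ we have $\E\bck{\Delta_{H'}(s')}_{ij}=\E\bck{\Delta_v(s')}_{ij}+o(1)=o(1)$. Assertions (ii) and (iii) now follow from \eqref{estab}.

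For (iv), let $M=\gamma^{-1}\log\sum_\alpha\mu_H(\alpha)\exp(\gamma\varphi_H(\alpha))$. The law of $s$ under $\bck{\,\cdot\,}_*$ has density at most $Ae^{CI}$ with respect to $w$. By Jensen's inequality,
\[
\exp\big(-\gamma\bck{\varphi_H(\alpha)}_*\big)\leq Ae^{CI}\bck{\exp(-\gamma\varphi_H(\alpha))}=Ae^{CI-\gamma M}.
\]
On the other hand $\mu_{\G}\leq e^{Cc}\mu_H$, so Jensen's inequality also gives $\sum_\alpha\mu_{\G}(\alpha)\varphi_H(\alpha)\leq M+Cc/\gamma$. Therefore
\[
\sum_\alpha\mu_{\G}(\alpha)\varphi_H(\alpha)\leq\bck{\varphi_H(\alpha)}_*+\frac{\log A+CI+Cc}\gamma .
\]
The last term is $o(1)$, and \eqref{estab} lets us replace $\varphi_H$ by $\varphi_{\G}$ on the left.
\end{proof}

\subsection{Proof of Proposition~\ref{Plow}}
The first assertion follows from parts (iii) and (iv) of Proposition~\ref{Pcav}, with $\varphi=\Delta$ and $A=1$.

For the second, take $\varphi=b$ and fix $0<t<1$. By part (i), Proposition~\ref{Pder} applies to the kernel \eqref{ekernel} for all large $I$. Combining it with parts (ii) and (iv), we obtain
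\[
\E\sum_\alpha\mu_{\G}(\alpha)b_{\G}(\alpha)\leq\frac{\Phi-\Phi(t)}{1-t}+C(1-t)+CAI^{-1/2}+o(1).
\]
The left side depends only on $L$ and $n_0$, and $A$ depends only on $t$. So we may let $I\to\infty$ to get
\begin{equation}\label{efinal}
\limsup_{L\to\infty}\limsup_{n_0\to\infty}\ \E\sum_\alpha\mu_{\G}(\alpha)b_{\G}(\alpha)\leq\frac{\Phi-\Phi(t)}{1-t}+C(1-t).
\end{equation}

Write $\mu_{\G}(y)$ for the mass of a fibre. Then $\sum_yZ(\G^y)^t=Z(\G)\sum_y\mu_{\G}(y)Z(\G^y)^{t-1}$. Each fibre contains at most $e^{CL}$ classes, so Jensen's inequality gives
\[
\sum_\alpha\mu_{\G}(\alpha)\log Z(\G,\alpha)+CL\geq\sum_y\mu_{\G}(y)\log Z(\G^y)\geq\frac{\log Z(\G)-\log\sum_yZ(\G^y)^t}{1-t}.
\]
Divide by $\vn$ and take expectations. The limit inferior as $n_0\to\infty$ is at least $(\Phi-\Phi(t))/(1-t)$. Subtracting this from \eqref{efinal} and letting $t\uparrow1$ completes the proof. \qed

\section{Applications}\label{S6}

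\subsection{The convexity condition}
The following lemma is standard; see~\cite{FL,PT} and~\cite[Section 7]{CP}. It shows that Theorems~\ref{Tmain}--\ref{Tobs} apply to all four models, for all $d\ge3$ and $\beta>0$.

\begin{lemma}\label{LPOS}
With $\omega=1-e^{-\beta}$, condition {\bf POS} holds for
\begin{enumerate}[(i)]
\item the $k$-spin model $\psi(\tau)=(1+\tanh(\beta J)\tau_1\cdots\tau_k)/2$, with $k$ even and $J$ bounded and symmetric;
\item the Potts antiferromagnet $\psi(\tau)=1-\omega\mathbf1\{\tau_1=\tau_2\}$;
\item the soft-core model $\psi(\tau)=1-\omega\tau_1\tau_2$ on $\{0,1\}^2$;
\item the $k$-SAT model $\psi(\tau)=1-\omega\mathbf1\{\tau=\chi\}$, with $\chi$ uniform on $\{\pm1\}^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the $\ell$th power in $A_\ell(\mu^1,\ldots,\mu^k)$. In (i) the odd moments of $\tanh(\beta J)$ vanish. In each case we obtain a combination, with non-negative coefficients, of integrals of $\prod_iR(\mu^i)$ over $s_1,s_2,\ldots$. In (i) we have $R(\mu)=\E\prod_h(\mu_{s_h,x}(1)-\mu_{s_h,x}(-1))$. In (ii) and (iii) we have $R(\mu)=\E\prod_h\mu_{s_h,x}(\chi_h)$ with fixed spins $\chi_h$. In (iv) we have $R(\mu)=\E\prod_h\mu_{s_h,x}(\chi_1)$ with a uniformly random sign $\chi_1$. Now use the inequality $r^k+(k-1)r'^{\,k}\geq krr'^{\,k-1}$, which holds if $k$ is even or if $r,r'\geq0$.
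\end{proof}

Multiplying a weight function or a prior by a constant shifts $\log Z$ and $\cB$ by the same amount. So normalizations are immaterial below.

\subsection{The spin glass}
\begin{proof}[Proof of Theorem~\ref{Tsg}]
Truncate the couplings to $[-B,B]$. By Lemma~\ref{LPOS}, Theorem~\ref{Tfix} applies to the truncated model. Put $h_{v\to u}=\nu_{v\to a}(1)-\nu_{v\to a}(-1)$, where $a$ is the edge $uv$. Then the fixed point condition and the Bethe free energy take the form stated in Theorem~\ref{Tsg}.

Now restore the couplings and keep the messages. The fixed point error grows by at most a constant, depending only on $d$, times the number of truncated edges. Both $\log Z$ and $\cB$ change by at most $3\beta\sum_{uv}(|J_{uv}|-B)_+$. For any $\eps>0$ and large enough $B$, these quantities are at most $\eps n$ w.h.p. Letting $B\to\infty$ slowly proves the theorem.
\end{proof}

\subsection{The hard-core model}
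\begin{proof}[Proof of Theorem~\ref{Thc}]
Let $Z_{\lambda,\beta}$ be the partition function of the soft-core model with fugacity $\lambda$. A set of vertices that spans $j$ edges can be made independent by removing at most $j$ vertices. Hence
\[
Z_\lambda\leq Z_{\lambda,\beta}\leq(1+\lambda e^{-\beta})^nZ_\lambda .
\]
Theorem~\ref{Tfix} gives an $o(1)$-fixed point of the soft-core model whose Bethe free energy is $\log Z_{\lambda,\beta}+o(n)$. Belief Propagation always outputs occupation probabilities of at most $\lambda/(1+\lambda)$. So capping the messages at this value changes them by $o(n)$ in total. On capped messages, the soft-core and hard-core versions of each update, and of each term of $\cB$, differ by $O(e^{-\beta})$, with a constant depending only on $d$ and $\lambda$. Let $\beta\to\infty$ slowly.
\end{proof}

\subsection{The ferromagnet}
\begin{proof}[Proof of Theorem~\ref{Tferro}]
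The upper bound is Theorem~\ref{Tvar}. Ruozzi~\cite{Ruozzi} proved that $\log Z\geq\cF^*$ on every finite factor graph with two spins, provided that all weight functions are log-supermodular, that is, $\psi_a(\tau\wedge\tau')\psi_a(\tau\vee\tau')\geq\psi_a(\tau)\psi_a(\tau')$. This holds for $\exp(J\tau_1\tau_2)$ when $J\geq0$, and it imposes no condition on the fields.
\end{proof}

The same argument shows that the Bethe variational formula is asymptotically exact for all log-supermodular two-spin models on $\GG$, for any $k$.

\end{document}
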